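\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\dir}{\mathrm{dir}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Kakeya estimates using coordinate projections]{A short proof of the Hickman--Rogers Kakeya estimates using coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kakeya maximal estimates of Hickman and Rogers for tubes satisfying the polynomial Wolff axioms, in every dimension and for their full range of exponents. Rather than partition along a descending chain of algebraic varieties, we partition all the $m$-dimensional coordinate projections at once. The induction hypothesis then becomes a single inequality in which no variety appears.
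\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ and $0<\delta<1$. By a \emph{$\delta$-tube} we mean a solid cylinder in $\R^n$ of length $1$ and radius $\delta$. A family of $\delta$-tubes is \emph{direction-separated} if the directions of any two of its members are at least $\delta$ apart.

\begin{conjecture}[Kakeya maximal conjecture]\label{kakeya conj}
If $p\geq\frac{n}{n-1}$ and $\varepsilon>0$, then every direction-separated family $\T$ of $\delta$-tubes satisfies
\[
\Big\|\sum_{T\in\T}\chi_T\Big\|_{L^p(\R^n)}\leq C_{\varepsilon,n}\,\delta^{-(n-1-n/p)-\varepsilon}\Big(\sum_{T\in\T}|T|\Big)^{1/p}.
\]
\end{conjecture}

C\'ordoba \cite{Cordoba} settled the planar case. In higher dimensions, Wolff \cite{Wolff} obtained the range $p\geq\frac{n+2}{n}$, and Katz and Tao \cite{KT} the range $p\geq1+\frac74\frac1{n-1}$. Wolff needed only to know that few tubes lie in any given box. Guth and Zahl \cite{GZ} proposed testing against semialgebraic sets instead.

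\begin{definition}
A family $\T$ of $\delta$-tubes satisfies the \emph{$(D,N)$-polynomial Wolff axiom} if, for each $\lambda\geq\delta$ and each semialgebraic $E\subseteq\R^n$ of complexity at most~$D$,
\[
\#\{T\in\T:|T\cap E|\geq\lambda|T|\}\leq N\delta^{-(n-1)}\lambda^{-n}|E|.
\]
\end{definition}

By a theorem of Katz and Rogers \cite[Theorem 1.1]{KR}, direction-separated families satisfy this axiom, for any $D$ and $\varepsilon>0$, with $N=C_{\varepsilon,n,D}\,\delta^{-\varepsilon}$. (Binyamini and Salant \cite{BS} have since removed the $\delta^{-\varepsilon}$.) For each $p$, Conjecture~\ref{kakeya conj} therefore follows from the next statement, which we give in the form used in \cite{HR}.

\begin{conjecture}[Guth--Zahl]\label{GZ conj}
If $p\geq\frac n{n-1}$ and $\varepsilon>0$, then there is a $D=D_{\varepsilon,n}$ such that
\begin{equation}\label{Kp}\tag{$\mathrm K_p$}
\Big\|\sum_{T\in\T}\chi_T\Big\|_{L^p(\R^n)}\leq C_{\varepsilon,n}\,N^{1-1/p}\delta^{-(n-1-n/p)-\varepsilon}\Big(\sum_{T\in\T}|T|\Big)^{1/p}
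\end{equation}
for all $N\geq1$ and all families $\T$ satisfying the $(D,N)$-polynomial Wolff axiom.
\end{conjecture}

Our purpose is to give a simpler proof of the main theorem of \cite{HR}.

\begin{theorem}[Hickman--Rogers]\label{linear theorem}
Conjectures \ref{kakeya conj} and \ref{GZ conj} hold for all $p\geq p_n$, where
\[
p_n:=1+\frac1{n-1}\min_{2\leq k\leq n}\max\Big\{\Big(\frac n{n-1}\Big)^{n-k},\ \frac{n-1}{n-k+1}\Big\}.
\]
\end{theorem}

The original proof adapts Guth's work on Fourier restriction \cite{Guth1,Guth2}. It partitions on transverse complete intersections of decreasing dimension, sorts the tubes into tangent and transverse ones, and records the outcome in two nested recursive algorithms. Hickman, Rogers and Zhang \cite{HRZ} and, independently, Zahl \cite{Zahl2} later reached a larger range of $p$ by also proving a multiscale Wolff axiom for nested varieties; see the survey \cite{Zahl3}. We do not pursue that larger range. All of these arguments keep track of a chain of varieties.

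We avoid the chain as follows. Given a mass distribution on $\R^n$, apply the ordinary polynomial partitioning theorem to each of its $m$-dimensional coordinate projections. A point escapes all the resulting cells only if it is close to \emph{every} one of the zero sets, and the set of such points has the volume growth of an $(m-1)$-dimensional object. So an exceptional set of any desired dimension is available in one step, for any distribution of mass, whether or not it lies near a variety. As a result, a single inequality (Theorem~\ref{broad theorem}) can be proved by induction on $m$, with the same hypotheses on the tubes at every stage. No tangent spaces occur, and we need neither partitioning on varieties, nor Guth's bound for transverse intersections, nor Wongkew's theorem \cite{Wongkew}. The proof of \eqref{Kp} quotes only two results: polynomial partitioning in Euclidean space and the Tarski--Seidenberg theorem. It also shows that for $p>p_n$ the factor $\delta^{-\varepsilon}$ in \eqref{Kp} can be replaced by a power of $\log(2/\delta)$, with $D$ and the constants depending on $n$ and $p$.

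Several ideas are borrowed. The broad--narrow reduction is due to Bourgain and Guth \cite{BG}, and our broad multiplicity is a variant of Guth's broad norm \cite{Guth2}. Partitioning with bounded degree comes from Solymosi and Tao \cite{ST}, and its use for tubes from \cite{Guth1}. Partitions pulled back from a projection appear in work of Matou\v sek and Pat\'akov\'a \cite{MP} and Zahl \cite{Zahl1}. Cutting a tube into the stretches it spends near a variety is familiar from the grains decompositions of \cite{GZ,Zahl2}. The interpolation with an $L^1$ bound, and with it the numerology, follows \cite{HR}. What appears to be new is the simultaneous use of all coordinate projections, and the induction that this permits.

The remaining sections are arranged as follows:
\begin{itemize}
\item Section~\ref{notation section} fixes notation, and Section~\ref{reduction section} derives Theorem~\ref{linear theorem} from a broad estimate.
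\item Section~\ref{partition section} constructs the partition and bounds the volume of its exceptional set, which we call a wall.
\item Section~\ref{structure section} shows that it is enough to prove the broad estimate on walls.
\item Section~\ref{proof section} proves it there, using the polynomial Wolff axiom.
\end{itemize}

\section{Notational conventions}\label{notation section}

We write $X\lesssim Y$ or $X=O(Y)$ if $X\leq CY$ for an \emph{admissible} constant $C$, meaning one that depends only on $n$, $p$ and $\varepsilon$. Further dependence is shown by subscripts. We write $N_sE:=E+\overline{B}(0,s)$, and $Z(P)$ is the zero set of a polynomial $P$. For a cube $Q$, the closed concentric cube with $c$ times the side length is denoted by $cQ$.

A \emph{semialgebraic} set is a finite Boolean combination of sets $\{P=0\}$ and $\{P>0\}$. Its \emph{complexity} is the least possible sum of the degrees in such a description, and is unchanged by invertible affine maps. Bounds on complexity are always taken large enough to admit cubes. We use two standard facts (see \cite{BPR}).
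\begin{itemize}
\item By the Tarski--Seidenberg theorem, a coordinate projection of a semialgebraic set of complexity at most $D$ is semialgebraic, with complexity bounded in terms of $D$ and the dimension. In particular, if $E,F\subseteq\R^n$ have complexity at most $D$, then $E+F$ and $N_sE$ have complexity $O_D(1)$.
\item A line meets a set of complexity at most $D$ in $O_D(1)$ intervals (possibly points), since on the line each defining polynomial either vanishes identically or has at most $D$ roots.
\end{itemize}

It is convenient to work at unit width. A \emph{tube of length $R\geq1$} is a set $T=N_1\ell$, where the \emph{core} $\ell$ is a closed segment of length $R$. We fix a unit vector $\dir(T)$ parallel to $\ell$. If $\sigma\subseteq\ell$ is a segment of length $r$, then $N_1\sigma$ is a \emph{piece} of $T$ of length $r$. Families of tubes are finite, may contain repetitions, and consist of tubes of a common length. We put $f[\T]:=\sum_{T\in\T}\chi_T$.

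\section{Reduction to broad estimates}\label{reduction section}

We use only the following consequence of the polynomial Wolff axiom. It is inherited by subfamilies.

\begin{definition}
A family $\T$ of tubes is \emph{$(D,M)$-sparse} if, for each $r\geq1$ and each semialgebraic $E$ of complexity at most $D$, at most $Mr^{-n}|E|$ tubes of $\T$ have a piece of length at least $r$ contained in $E$.
\end{definition}

A tube of length $R$ that meets a cube $Q$ of side $R$ lies in $7Q$. Hence a $(D,M)$-sparse family of such tubes has at most $7^nM$ members meeting $Q$. In particular,
\begin{equation}\label{trivial}
f[\T]\leq7^nM\qquad\text{and}\qquad\int f[\T]^p\lesssim RM^{p-1}\#\T\quad(p\geq1).
\end{equation}

Given $h\geq2$, choose a maximal $h^{-1}$-separated subset of $S^{n-1}$ and assign every direction to a nearest point of this subset. This partitions the sphere into \emph{caps}~$\tau$. Each cap lies within $h^{-1}$ of its centre, and a ball of radius $O(h^{-1})$ meets $O(1)$ caps. Let $\T[\tau]:=\{T\in\T:\dir(T)\in\tau\}$. For $A\geq0$, the \emph{broad multiplicity} counts the tubes through $x$ that remain once the $A$ most popular caps have been discarded:
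\[
b_A[\T](x):=\min_{\#\mathcal C\leq A}\ \sum_{\tau\notin\mathcal C}f[\T[\tau]](x),
\]
the minimum being over sets $\mathcal C$ of caps. Clearly $b_A[\T]\leq f[\T]\leq\#\T$, and $b_A[\T](x)$ depends only on the tubes that contain $x$. If each of these tubes belongs to one of at most $J$ subfamilies $\T_j$, then
\begin{equation}\label{subadditive}
b_A[\T](x)\leq\sum_jb_{A/J}[\T_j](x),
\end{equation}
as one sees by discarding all the caps that are discarded on the right.

\begin{theorem}\label{broad theorem}
Let $2\leq k\leq m\leq n$ and
\[
p>p_{k,m}:=1+\frac1{m-1}\Big(\frac n{n-1}\Big)^{m-k}.
\]
There is an admissible $C$ with the following property. Let $R\geq1$, $J\geq2+\log_2R$, $h\geq2$ and $A\geq J^Ch^{k-2}$. If $\T$ is a $(C,M)$-sparse family of tubes of length $R$ with $\#\T\leq M$, then
\begin{equation}\label{broad}
\int_{\R^n}\Big(\frac{b_A[\T]}M\Big)^p\leq J^Ch\,\Big(\frac{\#\T}M\Big)^{\frac m{m-1}}.
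\end{equation}
\end{theorem}

This is proved in Sections \ref{partition section}--\ref{proof section}. The case $m=n$ gives the following linear estimate, by the argument of Bourgain and Guth \cite{BG}.

\begin{proposition}\label{linear prop}
For $p>p_n$ there are admissible $D$ and $C$ such that every $(D,M)$-sparse family $\T$ of tubes of length $R\geq1$ satisfies
\[
\int_{\R^n}f[\T]^p\lesssim(2+\log_2R)^CM^{p-1}\#\T.
\]
\end{proposition}

\begin{proof}
By the definition of $p_n$, there is a $k$ with $p>p_{k,n}$ and
\[
\gamma:=(n-k+1)(p-1)-1>0.
\]
Let $D$ be the constant of Theorem~\ref{broad theorem} for this $k$ and $m=n$. Fix $R_0\geq1$ and set
\[
J:=2+\log_2R_0,\qquad h:=J^{C_0},\qquad A:=J^Dh^{k-2},
\]
where $C_0\geq1$ will be chosen at the end. No implied constant depends on $C_0$. Let $K$ be the least number such that $\int f[\T]^p\leq KM^{p-1}\#\T$ for all $M>0$ and all $(D,M)$-sparse families of any length $R\in[1,R_0]$. By \eqref{trivial}, $K$ is finite.

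Take such a family. If $R\leq h$, then \eqref{trivial} gives $\int f[\T]^p\lesssim hM^{p-1}\#\T$. Suppose that $R>h$. H\"older's inequality, applied to the discarded caps, gives
\begin{equation}\label{split}
f[\T]^p\lesssim b_A[\T]^p+A^{p-1}\sum_\tau f[\T[\tau]]^p.
\end{equation}

For the first term, tile $\R^n$ by cubes of side $R$. At most $7^nM$ tubes meet a given cube, so \eqref{broad} applies to these tubes with $7^nM$ in place of $M$. Its right-hand side only increases if the exponent $\frac n{n-1}$ is lowered to $1$. As each tube meets $O(1)$ cubes,
\begin{equation}\label{broad part}
\int b_A[\T]^p\lesssim J^DhM^{p-1}\#\T.
\end{equation}

For the second term, fix $\tau$. Let $\Lambda$ be the linear map that divides the centre of $\tau$ by $h$ and fixes its orthogonal complement pointwise. Then $\Lambda$ is a contraction, $\det\Lambda=h^{-1}$, and $h^{-1}\leq|\Lambda v|\leq2h^{-1}$ for $v\in\tau$. If $\ell$ is the core of $T\in\T[\tau]$, then $\Lambda\ell$ is the union of two (possibly overlapping) segments of length $R/h$, and the two tubes with these cores cover $\Lambda T$. Let $\widetilde\T$ be the family of $2\#\T[\tau]$ tubes so obtained.

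Suppose that one of the two tubes has a piece $N_1\sigma\subseteq E$ of length at least $r\geq1$. Then $N_1(\Lambda^{-1}\sigma)\subseteq\Lambda^{-1}E$ is a piece of $T$ of length at least $hr/2\geq1$. If $E$ has complexity at most $D$, this can happen for at most $2M(hr/2)^{-n}h|E|$ tubes of $\widetilde\T$. Thus $\widetilde\T$ is $(D,2^{n+1}h^{1-n}M)$-sparse, and by the definition of $K$,
\begin{equation}\label{narrow part}
\int f[\T[\tau]]^p\leq h\int f[\widetilde\T]^p\lesssim Kh\,(h^{1-n}M)^{p-1}\#\T[\tau].
\end{equation}

Substituting \eqref{broad part} and \eqref{narrow part} into \eqref{split}, we find that
\[
K\lesssim J^Dh+J^{D(p-1)}h^{-\gamma}K.
\]
Since $J\geq2$ and $\gamma>0$, a large admissible $C_0$ allows the last term to be absorbed into the left-hand side. Hence $K\lesssim J^{D+C_0}$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{linear theorem})]
By the Katz--Rogers theorem it suffices to prove \eqref{Kp}. Let $D$ be given by Proposition~\ref{linear prop} for the exponent $p_*:=p_n+\frac\varepsilon{2n}$, and let $\T$ be a family of $\delta$-tubes satisfying the $(D,N)$-polynomial Wolff axiom. Dilate their axes by $R:=\delta^{-1}$, and let $\T^*$ be the family of tubes with these cores, so that $\delta^{-1}T\subseteq T^*$. If $T^*$ has a piece of length at least $r$ in $E$, then $|T\cap\delta E|\geq r\delta|T|$. Therefore $\T^*$ is $(D,M)$-sparse with $M:=N\delta^{-(n-1)}$.

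We claim that, for all $p\geq p_n$,
\begin{equation}\label{all p}
\int\big(f[\T^*]/M\big)^p\leq C_{\varepsilon,n}^p\,R^{\varepsilon}\,\#\T/M.
\end{equation}
For $p=p_*$, the proposition gives this with $R^{\varepsilon/2}$ in place of $R^\varepsilon$. Larger $p$ follow because $f[\T^*]\leq7^nM$, a bound which also gives \eqref{Kp} for $p=\infty$. For $p_n\leq p<p_*$, use H\"older's inequality between $p_*$ and the case $p=1$ of \eqref{trivial}. This costs a factor $R^\theta$, where $\theta=\frac{p_*-p}{p_*-1}\leq\frac\varepsilon2$ because $p_*-1\geq\frac1{n-1}$. This proves \eqref{all p}. Undoing the dilation,
\[
\int\Big(\sum_{T\in\T}\chi_T\Big)^p\leq C_{\varepsilon,n}^p\,N^{p-1}\delta^{n-(n-1)p-\varepsilon}\cdot\delta^{n-1}\#\T,
\]
and \eqref{Kp} follows on taking $p$th roots.
\end{proof}

\section{Polynomial partitioning}\label{partition section}

We need the Guth--Katz partitioning theorem \cite{GK} for integrable functions. It is obtained by repeated bisection from the polynomial ham sandwich theorem; see \cite[Section 1]{Guth1}.

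\begin{theorem}[\cite{GK,Guth1}]\label{GK theorem}
Let $w\in L^1(\R^m)$ be non-negative and let $d\geq1$. There is a non-zero polynomial $P$ of degree at most $d$ such that $\R^m\setminus Z(P)$ is a finite disjoint union of open sets $U$, each satisfying $\int_Uw\leq C_md^{-m}\int_{\R^m}w$.
\end{theorem}

\begin{definition}
A \emph{wall $W$ of dimension $m-1$ and degree $d$} in $\R^n$ is a choice, for every $m$-element set $I\subseteq\{1,\dots,n\}$, of a non-zero polynomial $P_I$ of degree at most $d$ which involves only the variables $x_i$ with $i\in I$. For $s>0$ we write
\[
W_s:=\bigcap_{\#I=m}N_sZ(P_I)\subseteq\R^n.
\]
\end{definition}

The set $W_s$ is closed and semialgebraic of complexity $O_d(1)$, and $N_tW_s\subseteq W_{s+t}$. No compatibility between the different $P_I$ is required.

\begin{lemma}\label{partition lemma}
Let $2\leq m\leq n$ and $d\geq1$, and let $w\in L^1(\R^n)$ be non-negative. There are a wall $W$ of dimension $m-1$ and degree $d$, and a finite collection $\O$ of open sets covering $\R^n\setminus W_1$, such that
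\begin{enumerate}[i)]
\item $\int_Ow\lesssim d^{-m}\int_{\R^n}w$ for all $O\in\O$;
\item every tube meets $O(d)$ members of $\O$.
\end{enumerate}
The implied constants depend only on $n$.
\end{lemma}

\begin{proof}
For each $I$, integrate out the variables not in $I$ and apply Theorem~\ref{GK theorem} to the resulting function on $\R^m$. Regard the polynomial $P_I$ and the sets $U$ as defined on $\R^n$. Let $\O$ consist of all the sets $U\setminus N_1Z(P_I)$, as $I$ and $U$ vary. They cover $\R^n\setminus W_1$ and satisfy i).

If a tube contains a point $x\in U\setminus N_1Z(P_I)$, then $\overline B(x,1)\subseteq U$, and so its core meets $U$. A line either lies in $Z(P_I)$ or meets it at most $d$ times, so it enters at most $d+1$ of the sets $U$ belonging to $I$. Summing over $I$ gives ii).
\end{proof}

The next lemma justifies the word `dimension'. Its proof, which thickens a set in one coordinate direction at a time, is in the spirit of Davenport \cite{Davenport}.

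\begin{lemma}\label{volume lemma}
If $W$ is a wall of dimension $m-1$ and degree $d$, and $s>0$, then
\[
|W_s\cap B|\lesssim_{d,s}r^{m-1}
\]
for every closed ball $B$ of radius $r\geq1$.
\end{lemma}

\begin{proof}
Fix $m$ and induct on $n\geq m-1$. When $n=m-1$ there are no sets $I$, so $W_s=\R^{m-1}$ and the bound is trivial. When $n\geq m$, pick any one $I$ and define
\[
S_0:=Z(P_I)\cap W_{2s}\cap N_sB,\qquad S_j:=S_{j-1}+[-s,s]e_j\quad(1\leq j\leq n).
\]
Then $|S_0|=0$. Every point of $W_s\cap B$ is within $s$ of a point of $Z(P_I)$, and that point lies in $S_0$. Hence $W_s\cap B\subseteq S_n$.

Let $\pi_j\colon\R^n\to\R^{n-1}$ delete the $j$th coordinate. The set $S_{j-1}$ has complexity $O_d(1)$, so each line parallel to $e_j$ meets it in $O_d(1)$ intervals. Passing to $S_j$ lengthens each interval by $2s$. By Fubini's theorem,
\[
|S_j|\leq|S_{j-1}|+O_d\big(s\,|\pi_jS_{j-1}|\big).
\]
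Now $S_{j-1}\subseteq W_{s'}\cap N_{s'}B$, where $s':=(n+2)s$. Thus $\pi_jS_{j-1}\subseteq W'_{s'}\cap\pi_jN_{s'}B$, where $W'$ is the wall in $\R^{n-1}$ formed by those $P_{I'}$ with $j\notin I'$. By induction $|\pi_jS_{j-1}|\lesssim_{d,s}r^{m-1}$, and summing over $j$ completes the proof.
\end{proof}

\section{Finding polynomial structure}\label{structure section}

The following lemma takes the place of the recursive algorithms of \cite{HR}. The point is that an extremal subfamily must place half of its mass on a wall.

\begin{lemma}\label{wall lemma}
Let $2\leq m\leq n$, $q:=\frac m{m-1}$ and $\eta>0$. There is a $d=d(n,\eta)$ with the following property. Let $p_0\geq1$, let $\T$ be any family of tubes, and suppose that
\[
\int_{W_1}b_A[\U]^{p_0}\leq\Gamma\,(\#\U)^q
\]
for every $\U\subseteq\T$ and every wall $W$ of dimension $m-1$ and degree $d$. Then
\[
\int_{\R^n}b_A[\T]^{p_0+\eta}\leq2\Gamma\,(\#\T)^{q+\eta}.
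\]
\end{lemma}

\begin{proof}
Choose a non-empty $\U\subseteq\T$ which maximises $(\#\U)^{-(q+\eta)}\int b_A[\U]^{p_0+\eta}$. We must show that the maximum is at most $2\Gamma$. Apply Lemma~\ref{partition lemma} to $w:=b_A[\U]^{p_0+\eta}$. For $O\in\O$, let $\U_O$ consist of the tubes of $\U$ that meet $O$. On $O$ we have $b_A[\U]=b_A[\U_O]$. By maximality and by i), respectively,
\[
\int_Ow\leq\Big(\frac{\#\U_O}{\#\U}\Big)^{q+\eta}\int w\qquad\text{and}\qquad\int_Ow\lesssim d^{-m}\int w.
\]
Take the geometric mean of these bounds, with weights $\theta:=\frac1{q+\eta}$ and $1-\theta$, and sum over $O$ using ii). This yields
\[
\int_{\R^n\setminus W_1}w\lesssim d^{-m(1-\theta)}\sum_{O\in\O}\frac{\#\U_O}{\#\U}\int w\lesssim d^{1-m(1-\theta)}\int w.
\]
Since $m(1-\theta)>m(1-1/q)=1$, we may choose $d$ so that the left-hand side is at most $\frac12\int w$. As $b_A[\U]\leq\#\U$, it follows that
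\[
\int w\leq2\int_{W_1}w\leq2(\#\U)^\eta\int_{W_1}b_A[\U]^{p_0}\leq2\Gamma\,(\#\U)^{q+\eta}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{broad theorem}}\label{proof section}

Fix $k$ and induct on $m$. Put $q:=\frac m{m-1}$, and write $p=p_0+\eta$, where $\eta:=\frac12(p-p_{k,m})$, so that $p_0>p_{k,m}$. Let $d$ be the admissible degree given by Lemma~\ref{wall lemma}. We will show that if $C$ is large enough, then under the hypotheses of the theorem
\begin{equation}\label{on wall}
\int_{W_1}\Big(\frac{b_A[\T]}M\Big)^{p_0}\lesssim J^{C'}h\,\Big(\frac{\#\T}M\Big)^q
\end{equation}
for every wall $W$ of dimension $m-1$ and degree $d$. Here $C'$ and the implied constant are admissible and independent of $C$. The hypotheses pass to subfamilies, so \eqref{on wall} allows us to apply Lemma~\ref{wall lemma} with $\Gamma\lesssim J^{C'}hM^{p_0-q}$. Since $(\#\T)^\eta\leq M^\eta$, and constants can be absorbed into powers of $J\geq2$, this gives \eqref{broad}.

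Fix $W$. If $T\in\T$ has core $\ell$, call a connected component of $\ell\cap W_3$ a \emph{chord} of $T$ if it has length at least $1$. Chords have three properties:
\begin{enumerate}[a)]
\item each tube has $O(1)$ chords;
\item $N_1\sigma\subseteq W_4$ for every chord $\sigma$;
\item if $x\in T\cap W_1$, then $x\in N_1\sigma$ for some chord $\sigma$ of $T$.
\end{enumerate}
The first holds because $W_3$ has bounded complexity, and the second is immediate. For the third, take $y\in\ell$ with $|x-y|\leq1$. Then $\ell\cap\overline B(y,1)$ is a segment of length at least $1$ which contains $y$ and lies in $W_3$.

\subsection*{The base case $m=k$}
Call a chord \emph{long} if it has length at least $h$, and \emph{short} otherwise. Fix $x\in W_1$. Let $\mathcal C$ be the set of caps $\tau$ for which some $T\in\T[\tau]$ has a long chord $\sigma$ with $x\in N_1\sigma$. We claim that $\#\mathcal C\lesssim h^{k-2}$.

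For each $\tau\in\mathcal C$ choose such a $T$ and $\sigma$, and a point $y\in\sigma$ with $|x-y|\leq1$. For one of the vectors $v=\pm\dir(T)$ we have $y+tv\in\sigma$ for $0\leq t\leq h/2$. The set
\[
G_\tau:=N_1\{y+tv:h/4\leq t\leq h/2\}
\]
has volume $\gtrsim h$ and lies in $W_4\cap\overline B(x,2h)$. If $z\in G_\tau\setminus\{x\}$, then $|z-x-tv|\leq2$ for some $t\geq h/4$, and so $v$ is within $16/h$ of $\frac{z-x}{|z-x|}$. Thus each $z\neq x$ belongs to $O(1)$ of the sets $G_\tau$. By Lemma~\ref{volume lemma},
\[
h\,\#\mathcal C\lesssim|W_4\cap\overline B(x,2h)|\lesssim h^{k-1},
\]
as claimed.

If $C$ is large, then $\#\mathcal C\leq A$ and we may discard these caps. By c), $b_A[\T](x)$ is then at most the number of short chords $\sigma$ with $x\in N_1\sigma$. Each such $N_1\sigma$ has volume $O(h)$, so a) gives
\[
\int_{W_1}b_A[\T]\lesssim h\,\#\T.
\]
Since $b_A[\T]\leq\#\T\leq M$ and $p_0>p_{k,k}=q$, we obtain \eqref{on wall}.

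\subsection*{The inductive step $m>k$}
For each dyadic cube $Q$ of side $r=r(Q)\in[1,R]$, let $\T_Q$ consist of those $T\in\T$ having a chord $\sigma$ with length in $[r,2r)$ such that $N_1\sigma$ meets $Q$. Write
\[
u_Q:=\frac{\#\T_Q}M\qquad\text{and}\qquad g_Q:=\frac{b_{A/J}[\T_Q]}M.
\]
Each chord accounts for $O(1)$ cubes, so a) gives $\sum_Qu_Q\lesssim\#\T/M$. A point $x\in W_1$ lies in at most $J$ of the cubes, and by c) every tube containing $x$ belongs to $\T_Q$ for one of these. Hence, by \eqref{subadditive},
\begin{equation}\label{sum over cubes}
\int_{W_1}\Big(\frac{b_A[\T]}M\Big)^{p_0}\leq J^{p_0}\sum_Q\int_Qg_Q^{p_0}.
\end{equation}
We estimate each term with $\T_Q\neq\emptyset$ by interpolating between two bounds.

The first comes from the Wolff axiom. By b), every tube of $\T_Q$ has a piece of length at least $r$ in $W_4\cap9Q$. This set has complexity at most $C$ if $C$ is large, and it has volume $O(r^{m-1})$ by Lemma~\ref{volume lemma}. Sparseness therefore gives $u_Q\lesssim r^{-(n-m+1)}$. As $|T\cap Q|\lesssim r$ for every tube,
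\begin{equation}\label{first}
\int_Qg_Q\lesssim r\,u_Q\lesssim u_Q^{1-\frac1{n-m+1}}.
\end{equation}

The second is the induction hypothesis. Define $\theta\in(0,1)$ and $p_1$ by
\[
\theta:=\frac{n(m-2)}{(n-1)(m-1)},\qquad p_0=(1-\theta)+\theta p_1.
\]
Since $p_{k,m}-1=\theta(p_{k,m-1}-1)$, we have $p_1>p_{k,m-1}$. Let $C_1$ be the constant of the theorem for $m-1$ and $p_1$. If $C\geq C_1+1$, then that case of the theorem applies to $\T_Q$, with $A/J$ in place of $A$, and yields
\begin{equation}\label{second}
\int_Qg_Q^{p_1}\leq J^{C_1}h\,u_Q^{1+\frac1{m-2}}.
\end{equation}

Noting that $1-\theta=\frac{n-m+1}{(n-1)(m-1)}$, we compute
\[
(1-\theta)\Big(1-\frac1{n-m+1}\Big)+\theta\Big(1+\frac1{m-2}\Big)=1+\frac{n-1}{(n-1)(m-1)}=q.
\]
So \eqref{first}, \eqref{second} and H\"older's inequality give $\int_Qg_Q^{p_0}\lesssim J^{C_1}h\,u_Q^q$. Finally,
\[
\sum_Qu_Q^q\leq\Big(\sum_Qu_Q\Big)^q\lesssim\Big(\frac{\#\T}M\Big)^q,
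\]
and \eqref{on wall} follows from \eqref{sum over cubes}. This proves Theorem~\ref{broad theorem}, and with it Theorem~\ref{linear theorem}.\qed

\end{document}
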